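# A short proof of the strong limit of the extreme eigenvalues of a symmetrized auto-cross covariance matrix

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider the symmetrized auto-cross covariance matrix
$$\mathbf M_n=\frac1{2T}\sum_{k=1}^T(\mathbf e_k\mathbf e_{k+\tau}^*+\mathbf e_{k+\tau}\mathbf e_k^*),$$
formed from $n$-dimensional vectors with independent standardized complex components, where the lag $\tau\ge1$ is fixed and $n/T\to c$. Wang et al. [*Ann. Appl. Probab.* **25** (2015) 3624–3683] showed under fourth moment conditions that, almost surely, a closed interval outside the support of the limiting spectral distribution eventually contains no eigenvalue of $\mathbf M_n$. We give a short proof under the same conditions. Gaussian elimination is applied to $u\mathbf I\pm\mathbf M_n$, and a single real potential shows that all the pivots are positive when $u$ exceeds the edge of the support. The estimates use only elementary linear algebra and Burkholder's inequality. The limits of the extreme eigenvalues follow, and the case $c=1$ needs no separate treatment.

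## 1. Introduction

The empirical spectral distribution (ESD) of an $n\times n$ Hermitian matrix puts mass $1/n$ at each of its eigenvalues. A weak limit of ESDs is called a limiting spectral distribution (LSD). Let $\{\varepsilon_{it}:i,t\ge1\}$ be an array of independent complex random variables with $\mathrm E\varepsilon_{it}=0$ and $\mathrm E|\varepsilon_{it}|^2=1$. Given $n$ and $T=T(n)$, put $\mathbf e_k=(\varepsilon_{1k},\dots,\varepsilon_{nk})'$ and
$$\mathbf M_n=\frac1{2T}\sum_{k=1}^T(\mathbf e_k\mathbf e_{k+\tau}^*+\mathbf e_{k+\tau}\mathbf e_k^*).$$
Suppose that $\tau\ge1$ is fixed, that $n/T\to c\in(0,\infty)$ and that the fourth moments are uniformly bounded. By Jin et al. (2014), who need less, the ESD of $\mathbf M_n$ converges almost surely to a nonrandom probability distribution $F_c$. Its Stieltjes transform $m(z)=\int(x-z)^{-1}dF_c(x)$ satisfies
$$\bigl(1-c^2m^2(z)\bigr)\bigl(c+czm(z)-1\bigr)^2=1,\qquad \Im z>0.\tag{1.1}$$
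Nothing else about $F_c$ will be assumed. Bai and Wang (2015) rederived (1.1) from the representation
$$\mathbf M_n=T^{-1}\mathbf X\mathbf C\mathbf X^*.\tag{1.2}$$
Here $N=T+\tau$, $\mathbf X=(\mathbf e_1,\dots,\mathbf e_N)$, and $\mathbf C$ is the $N\times N$ matrix whose $(s,t)$ entry is $1/2$ if $|s-t|=\tau$ and $0$ otherwise.

The matrix $\mathbf M_n$ describes the noise in a high-dimensional dynamic factor model. To estimate the numbers of factors and lags by counting outlying eigenvalues, one must know that noise alone creates no outliers. Wang, Jin, Bai, Nair and Harding (2015) established this in an article of sixty pages. Following the scheme of Bai and Silverstein (1998), they obtain a convergence rate for the ESD and then refine it for the Stieltjes transform near the real axis. This involves perturbed recursions along the indices $k,k+\tau,\dots$ and an analysis of the four roots of (1.1). Results on polynomials in random matrices, such as Anderson (2013) and Belinschi and Capitaine (2017), provide another approach to statements of this kind, but they too rest on long resolvent arguments.

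Our proof is closest to the barrier method of Batson, Spielman and Srivastava (2012), which follows the trace of a real resolvent through rank-one updates. Srivastava and Vershynin (2013) brought that method to random matrices. Chafaï and Tikhomirov (2018) sharpened it to recover the Bai–Yin limits in probability, and Webb and Lynch-Davies (2026) used it for sharp sub-Gaussian tail bounds. These works treat sums of positive semidefinite matrices. The last two need additional "regularity shifts" of the barrier to keep the resolvent under control.

We change the method in two ways. First, we apply it to the Schur complements of $u\mathbf I\pm\mathbf M_n$, so that the indefiniteness of $\mathbf C$ causes no difficulty. Second, we define the potential as a maximum over the position of the barrier. The first-order condition then determines the Hilbert–Schmidt norm of the relevant resolvent exactly, and no shifts have to be constructed. The view of a barrier as the solution of an optimization problem appears in Allen-Zhu, Liao and Orecchia (2015). The description of spectral edges by extrema of a real function is classical; see Silverstein and Choi (1995).

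Define
$$d(c)=\min_{0<w<1}\frac{c-1+(1-w^2)^{-1/2}}{w}.\tag{1.3}$$
The following two theorems are the results of Wang et al. (2015).

**Theorem 1.1.** *Suppose that:*

(a) *the lag $\tau\ge1$ is fixed;*

(b) *the $\varepsilon_{it}$ are independent, with mean $0$, variance $1$ and $\sup_{i,t}\mathrm E|\varepsilon_{it}|^4\le M<\infty$;*

(c) *for some constant $K_0$ and some random variable $X_0$ with $\mathrm E|X_0|^4<\infty$,*
$$\frac1{nT}\sum_{i=1}^n\sum_{t=1}^{T+\tau}\mathrm P(|\varepsilon_{it}|>x)\le K_0\,\mathrm P(|X_0|>x)\qquad\text{for all }x>0\text{ and all }n;$$

(d) *$n/T\to c\in(0,\infty)$.*

*If $[a,b]$ is disjoint from the support of $F_c$, then almost surely $\mathbf M_n$ has no eigenvalue in $[a,b]$ for all large $n$.*

**Theorem 1.2.** *Under* (a)–(d)*, the support of $F_c$ is $[-d(c),d(c)]$, and almost surely $\lambda_{\max}(\mathbf M_n)\to d(c)$ and $\lambda_{\min}(\mathbf M_n)\to-d(c)$.*

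Both theorems reduce to the two statements
$$[-d(c),d(c)]\subseteq\operatorname{supp}F_c,\tag{1.4}$$
$$\limsup_{n\to\infty}\|\mathbf M_n\|\le d(c)\quad\text{a.s.}\tag{1.5}$$

*Proof of Theorems 1.1 and 1.2, given (1.4) and (1.5).* By (1.4), an interval $[a,b]$ disjoint from the support has $a>d(c)$ or $b<-d(c)$. So (1.5) gives Theorem 1.1. By (1.5) and the convergence of the ESD, $F_c$ has no mass outside $[-d(c),d(c)]$, which identifies the support. Since $\pm d(c)$ belong to the support, every neighborhood of either point almost surely contains an eigenvalue for all large $n$. Together with (1.5), this gives the two limits. ∎

**Remark 1.1.** Let $w$ be the minimizer in (1.3) and $y=w^{-2}-1$. Differentiation gives $1-c=(y-1)\sqrt{1+y}\,y^{-3/2}$ and $d(c)=(1+y)y^{-3/2}$. These are equivalent to the cubic equation and the formula for the edge in Jin et al. (2014). In particular, $d(1)=2$.

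We shall work with the $n\times N$ matrix $\mathbf Y=(y_{it})$ of truncated and centered variables
$$y_{it}=\varepsilon_{it}I(|\varepsilon_{it}|\le n^{1/5})-\mathrm E\,\varepsilon_{it}I(|\varepsilon_{it}|\le n^{1/5}).$$
Its entries are independent. Appendix A shows that
$$\mathrm Ey_{it}=0,\qquad |y_{it}|\le2n^{1/5},\qquad 1-2Mn^{-2/5}\le\mathrm E|y_{it}|^2\le1,\tag{1.6}$$
$$\|\mathbf X-\mathbf Y\|=o(\sqrt n)\quad\text{a.s.}\tag{1.7}$$

Section 2 lists the standard facts that we use. Section 3 introduces the potential and states four lemmas, the last of which is (1.4). The elimination is carried out in Section 4, and (1.5) is deduced in Section 5. The lemmas are proved in Appendix B. Throughout, $\|\cdot\|$ is the operator norm, $\|\cdot\|_p$ is the $L^p$ norm of a random variable, and $K$ denotes a constant independent of $n$.

## 2. Mathematical tools

The first tool is the square function inequality of Burkholder (1973), combined with the triangle inequality in $L^{p/2}$.

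**Lemma 2.1.** *If $\{D_k\}$ is a complex martingale difference sequence and $p\ge2$, then*
$$\Bigl\|\sum_kD_k\Bigr\|_p\le K_p\Bigl(\sum_k\|D_k\|_p^2\Bigr)^{1/2},$$
*where $K_p$ depends only on $p$.*

The second collects three facts of linear algebra; see Horn and Johnson (2013).

**Lemma 2.2.** (i) *A Hermitian matrix $\begin{pmatrix}\pi&\mathbf h^*\\ \mathbf h&\mathbf P\end{pmatrix}$ with scalar $\pi>0$ is positive definite if and only if its Schur complement $\mathbf P-\mathbf h\mathbf h^*/\pi$ is.*

(ii) *(Sherman–Morrison formula.) If $\mathbf R$ is positive definite and $\alpha>\mathbf h^*\mathbf R\mathbf h$, then*
$$\Bigl(\mathbf R^{-1}-\frac{\mathbf h\mathbf h^*}{\alpha}\Bigr)^{-1}=\mathbf R+\frac{\mathbf R\mathbf h\mathbf h^*\mathbf R}{\alpha-\mathbf h^*\mathbf R\mathbf h}.$$

(iii) *If the absolute values of the entries of $\mathbf Z$ sum to at most $L$ along every row and every column, then $\|\mathbf Z\|\le L$.*

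## 3. Some technical lemmas

Let $\mathcal H$ be the set of $N\times N$ Hermitian matrices with at least one positive eigenvalue. For $\mathbf G\in\mathcal H$, define
$$f_{\mathbf G}(s)=s+N-\operatorname{tr}(\mathbf I-s\mathbf G)^{-1},\qquad 0\le s<1/\lambda_{\max}(\mathbf G).$$
This function vanishes at $0$ and tends to $-\infty$ at the other endpoint. Moreover, $f_{\mathbf G}''(s)=-2\operatorname{tr}\mathbf G^2(\mathbf I-s\mathbf G)^{-3}<0$. Hence it has a unique maximizer $s_{\mathbf G}$. For $t\ge0$, we have $s_{\mathbf G}>t$ exactly when $t\lambda_{\max}(\mathbf G)<1$ and $f'_{\mathbf G}(t)>0$, so $s_{\mathbf G}$ is a Borel function of $\mathbf G$. Put
$$V(\mathbf G)=\max_sf_{\mathbf G}(s),\qquad \mathbf U(\mathbf G)=\frac{(\mathbf I-s_{\mathbf G}\mathbf G)^{-1}-\mathbf I}{\sqrt{V(\mathbf G)}},$$
with $\mathbf U(\mathbf G)=\mathbf 0$ if $V(\mathbf G)=0$. For $\mathbf y\in\mathbb C^N$ with $\mathbf y^*\mathbf G\mathbf y<1$, put
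$$\mathbf G^{\mathbf y}=\mathbf G+\frac{\mathbf G\mathbf y\mathbf y^*\mathbf G}{1-\mathbf y^*\mathbf G\mathbf y}.$$
Since $\mathbf G^{\mathbf y}\ge\mathbf G$, this matrix is again in $\mathcal H$.

The map $\mathbf G\mapsto\mathbf G^{\mathbf y}$ will be one step of Gaussian elimination, and the potential $V$ measures how many such steps can still be taken. The first lemma is the key to the proof. For a typical $\mathbf y$, it says that a step costs about one unit of potential at most.

**Lemma 3.1.** *Let $\mathbf G\in\mathcal H$ have $V=V(\mathbf G)>0$, and write $\mathbf U=\mathbf U(\mathbf G)$. Then $\operatorname{tr}\mathbf U^2=1$. If $\mathbf y^*\mathbf U\mathbf y-\operatorname{tr}\mathbf U\le\theta\sqrt V$ for some $\theta<1$, then*
$$\mathbf y^*\mathbf G\mathbf y<1\qquad\text{and}\qquad V(\mathbf G^{\mathbf y})\ge V-\frac{\mathbf y^*\mathbf U^2\mathbf y}{1-\theta}.$$

The next lemma is a standard estimate for quadratic forms [compare Lemma B.26 of Bai and Silverstein (2010)]. We include its short proof.

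**Lemma 3.2.** *Let $\mathbf y$ have independent centered components bounded in modulus by $L$, and let $\mathbf A$ be a nonrandom Hermitian matrix. For $p\ge2$, there is $K_p'$ depending only on $p$ such that*
$$\|\mathbf y^*\mathbf A\mathbf y-\mathrm E\,\mathbf y^*\mathbf A\mathbf y\|_p\le K_p'L^2(\operatorname{tr}\mathbf A^2)^{1/2}.$$

The last two lemmas contain everything that is specific to the model.

**Lemma 3.3.** *The matrix $\mathbf C$ in (1.2) satisfies $\|\mathbf C\|\le1$ and $\pm\mathbf C\in\mathcal H$. For $0<w<1$,*
$$\operatorname{tr}(\mathbf I\pm w\mathbf C)^{-1}\le N(1-w^2)^{-1/2}.$$

**Lemma 3.4.** *The support of $F_c$ contains $[-d(c),d(c)]$.*

## 4. A bound for the largest eigenvalue

This section proves the following statement.

**Proposition 4.1.** *For each $n$, let $\mathbf G\in\mathcal H$ be nonrandom, and suppose that $\liminf_nV(\mathbf G)/n>1$. Then almost surely $\lambda_{\max}(\mathbf Y\mathbf G\mathbf Y^*)<1$ for all large $n$.*

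Fix $\theta\in(0,1/3]$ such that $V(\mathbf G)\ge(1+4\theta)n$ for all large $n$, and consider only such $n$.

### 4.1. Elimination of the rows

Denote the rows of $\mathbf Y$ by $\mathbf y_1^*,\dots,\mathbf y_n^*$. Starting from $\mathbf G_0=\mathbf G$, define for $1\le k\le n$
$$\pi_k=1-\mathbf y_k^*\mathbf G_{k-1}\mathbf y_k,\qquad \mathbf G_k=\begin{cases}\mathbf G_{k-1}^{\mathbf y_k},&\pi_k>0,\\ \mathbf G_{k-1},&\pi_k\le0.\end{cases}$$
Let $\mathbf P_k=(\delta_{ij}-\mathbf y_i^*\mathbf G_k\mathbf y_j)_{k<i,j\le n}$, so that $\mathbf P_0=\mathbf I-\mathbf Y\mathbf G\mathbf Y^*$. The upper left entry of $\mathbf P_{k-1}$ is $\pi_k$. When $\pi_k>0$, the corresponding Schur complement has entries
$$\delta_{ij}-\mathbf y_i^*\mathbf G_{k-1}\mathbf y_j-\frac{\mathbf y_i^*\mathbf G_{k-1}\mathbf y_k\,\mathbf y_k^*\mathbf G_{k-1}\mathbf y_j}{\pi_k},\qquad i,j>k,$$
and so equals $\mathbf P_k$. By Lemma 2.2(i), it suffices to show that almost surely, for all large $n$, the pivots $\pi_1,\dots,\pi_n$ are all positive.

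### 4.2. Estimates of two quadratic forms

Put
$$\mathbf U_k=\mathbf U(\mathbf G_{k-1}),\qquad \xi_k=\mathbf y_k^*\mathbf U_k\mathbf y_k-\operatorname{tr}\mathbf U_k,\qquad \zeta_k=\mathbf y_k^*\mathbf U_k^2\mathbf y_k\ge0.$$
The matrix $\mathbf U_k$ is a function of $\mathbf y_1,\dots,\mathbf y_{k-1}$, and hence is independent of $\mathbf y_k$. By Lemma 3.1, $\operatorname{tr}\mathbf U_k^2\le1$ for every outcome, and therefore also $\operatorname{tr}\mathbf U_k^4\le1$.

Let $\mathrm E_{k-1}$ denote conditional expectation given $\mathbf y_1,\dots,\mathbf y_{k-1}$. By (1.6) and the Cauchy–Schwarz inequality,
$$|\mathrm E_{k-1}\xi_k|=\Bigl|\sum_{t=1}^N(\mathbf U_k)_{tt}\bigl(\mathrm E|y_{kt}|^2-1\bigr)\Bigr|\le2Mn^{-2/5}\sqrt N\le Kn^{1/10},$$
and $\mathrm E_{k-1}\zeta_k\le\operatorname{tr}\mathbf U_k^2\le1$. Applying Lemma 3.2 conditionally, with $p=30$ and $L=2n^{1/5}$, we obtain
$$\|\xi_k\|_{30}\le Kn^{2/5},\qquad \|\zeta_k-\mathrm E_{k-1}\zeta_k\|_{30}\le Kn^{2/5}.$$
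Lemma 2.1 then gives $\bigl\|\sum_{k=1}^n(\zeta_k-\mathrm E_{k-1}\zeta_k)\bigr\|_{30}\le Kn^{9/10}$. By Markov's inequality,
$$\mathrm P\Bigl(\max_{k\le n}\xi_k>\theta\sqrt{\theta n}\Bigr)\le Kn^{-2},\qquad \mathrm P\Bigl(\sum_{k=1}^n\zeta_k>(1+\theta)n\Bigr)\le Kn^{-3}.$$
By the Borel–Cantelli lemma, almost surely for all large $n$,
$$\max_{k\le n}\xi_k\le\theta\sqrt{\theta n}\qquad\text{and}\qquad\sum_{k=1}^n\zeta_k\le(1+\theta)n.\tag{4.1}$$

### 4.3. Positivity of the pivots

Assume (4.1). We show by induction on $k=0,\dots,n$ that $\pi_1,\dots,\pi_k>0$ and
$$V(\mathbf G_k)\ge(1+4\theta)n-\frac1{1-\theta}\sum_{j=1}^k\zeta_j.\tag{4.2}$$
This holds for $k=0$. Suppose it holds for $k-1$. Since $\theta\le1/3$, we have $(1+\theta)/(1-\theta)\le1+3\theta$. Thus (4.2) and the second part of (4.1) give $V(\mathbf G_{k-1})\ge\theta n$. The first part of (4.1) now gives $\xi_k\le\theta\sqrt{V(\mathbf G_{k-1})}$. By Lemma 3.1,
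$$\pi_k>0\qquad\text{and}\qquad V(\mathbf G_k)\ge V(\mathbf G_{k-1})-\frac{\zeta_k}{1-\theta}.$$
This completes the induction and proves Proposition 4.1. ∎

## 5. Completing the proof

It remains to prove (1.5). Fix $u>d(c)$ and let $w$ attain the minimum in (1.3). Take $\mathbf G=\pm\mathbf C/(uT)$ and evaluate $f_{\mathbf G}$ at $s=uwT$. By Lemma 3.3, this point is in the domain of $f_{\mathbf G}$, and
$$\frac{V(\mathbf G)}n\ge\frac{uwT+N-N(1-w^2)^{-1/2}}{n}\longrightarrow1+\frac{(u-d(c))w}{c}>1.$$
Proposition 4.1, applied with both signs, shows that almost surely $\|T^{-1}\mathbf Y\mathbf C\mathbf Y^*\|<u$ for all large $n$. Letting $u\downarrow d(c)$ along a sequence, we get
$$\limsup_{n\to\infty}\|T^{-1}\mathbf Y\mathbf C\mathbf Y^*\|\le d(c)\quad\text{a.s.}\tag{5.1}$$

Next take $\mathbf G=\mathbf I/(uT)$ with $u=2c+3$, and $s=uT/2$. Then
$$\frac{V(\mathbf G)}n\ge\frac{uT/2-N}{n}\longrightarrow1+\frac1{2c}>1,$$
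so Proposition 4.1 gives $\|\mathbf Y\|=O(\sqrt n)$ a.s. By (1.2), (1.7) and $\|\mathbf C\|\le1$,
$$\|\mathbf M_n-T^{-1}\mathbf Y\mathbf C\mathbf Y^*\|\le T^{-1}\|\mathbf X-\mathbf Y\|\bigl(2\|\mathbf Y\|+\|\mathbf X-\mathbf Y\|\bigr)\to0\quad\text{a.s.}$$
Together with (5.1), this proves (1.5), and hence Theorems 1.1 and 1.2. ∎

**Remark 5.1.** With $\mathbf I$ in place of $\mathbf C$, the same argument gives
$$\limsup_n T^{-1}\|\mathbf X\|^2\le\min_{0<w<1}\Bigl(\frac cw+\frac1{1-w}\Bigr)=(1+\sqrt c)^2\quad\text{a.s.}$$
So the upper bound of Yin, Bai and Krishnaiah (1988), which is an input to the original proof, is a by-product of this one.

## Appendix A: Justification of truncation and centralization

Let $\mathbf Z$ be the $n\times N$ matrix with entries $z_{it}=\varepsilon_{it}I(|\varepsilon_{it}|>n^{1/5})$. Then $\mathbf X-\mathbf Y=\mathbf Z-\mathrm E\mathbf Z$. Condition (b) gives
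$$\mathrm E|z_{it}|\le Mn^{-3/5},\qquad \mathrm E|z_{it}|^2\le Mn^{-2/5}.$$
Since $\mathrm E|y_{it}|^2=1-\mathrm E|z_{it}|^2-|\mathrm Ez_{it}|^2$, we obtain (1.6). Also $\|\mathrm E\mathbf Z\|\le\sqrt{nN}\,Mn^{-3/5}=o(\sqrt n)$. For (1.7), it therefore suffices to show that $\|\mathbf Z\|=o(\sqrt n)$ a.s.

### A.1. The largest entry

Let $\mu_n=\max\{|\varepsilon_{it}|:i\le n,\ t\le T(n)+\tau\}$. For every $\delta>0$, conditions (c) and (d) give
$$\sum_j\mathrm P(\mu_{2^j}>\delta2^{j/2})\le K\sum_j4^j\,\mathrm P(|X_0|^4>\delta^44^j)<\infty,$$
because $\mathrm E|X_0|^4<\infty$. Hence $\mu_{2^j}=o(2^{j/2})$ a.s. If $j$ is large and $2^{j-2}<n\le2^{j-1}$, then $T(n)\le T(2^j)$ by (d), and so $\mu_n\le\mu_{2^j}$. It follows that
$$\mu_n=o(\sqrt n)\quad\text{a.s.}\tag{A.1}$$

### A.2. Row and column sums

Fix $\delta>0$ and put $r_{it}=\min\{1,|z_{it}|/(\delta\sqrt n)\}$. Let $S$ be the sum of the $r_{it}$ along one row or one column, and let $h=n^{1/10}$. Then
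$$\mathrm ES\le\frac{(n+N)Mn^{-3/5}}{\delta\sqrt n}\le\frac Kh.$$
By convexity, $h^r\le1+hr$ for $0\le r\le1$. Independence therefore gives $\mathrm Eh^S\le\exp(h\,\mathrm ES)\le K$, and so
$$\mathrm P(S>30)\le Kh^{-30}=Kn^{-3}.$$
By a union bound and the Borel–Cantelli lemma, almost surely all $n+N$ of these sums are at most $30$ for all large $n$. By (A.1), almost surely for all large $n$ we also have $|z_{it}|=\delta\sqrt n\,r_{it}$ for all $i,t$. Lemma 2.2(iii) then gives $\|\mathbf Z\|\le30\delta\sqrt n$. Letting $\delta\downarrow0$ along a sequence proves (1.7). ∎

## Appendix B: Proofs of the lemmas in Section 3

### B.1. Proof of Lemma 3.1

Write $s=s_{\mathbf G}$, $\mathbf R=(\mathbf I-s\mathbf G)^{-1}$ and
$$\mathbf B=\mathbf R-\mathbf I=s\mathbf G\mathbf R=\sqrt V\,\mathbf U.$$
The matrix $\mathbf R$ is positive definite, and $V=s-\operatorname{tr}\mathbf B$. Since $V>0$, we have $s>0$. The first-order condition is
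$$0=sf'_{\mathbf G}(s)=s-\operatorname{tr}(s\mathbf G\mathbf R^2)=s-\operatorname{tr}\mathbf B(\mathbf I+\mathbf B)=V-\operatorname{tr}\mathbf B^2.$$
Thus $\operatorname{tr}\mathbf U^2=1$.

Now let $\mathbf y$ satisfy the hypothesis. Then
$$\Delta:=s-\mathbf y^*\mathbf B\mathbf y=V-\sqrt V\,(\mathbf y^*\mathbf U\mathbf y-\operatorname{tr}\mathbf U)\ge(1-\theta)V>0.$$
Put $\mathbf h=s\mathbf G\mathbf y$ and $\alpha=s(1-\mathbf y^*\mathbf G\mathbf y)$. The identity $\mathbf B=s\mathbf G+s^2\mathbf G\mathbf R\mathbf G$ gives
$$\alpha=\Delta+\mathbf h^*\mathbf R\mathbf h>0,$$
so $\mathbf y^*\mathbf G\mathbf y<1$. Moreover, $\mathbf I-s\mathbf G^{\mathbf y}=\mathbf R^{-1}-\mathbf h\mathbf h^*/\alpha$ and $\mathbf R\mathbf h=\mathbf B\mathbf y$. By Lemma 2.2(ii),
$$(\mathbf I-s\mathbf G^{\mathbf y})^{-1}=\mathbf R+\frac{\mathbf B\mathbf y\mathbf y^*\mathbf B}{\Delta}.$$
The right side is positive definite, so $s$ lies in the domain of $f_{\mathbf G^{\mathbf y}}$. Taking traces, we conclude that
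$$V(\mathbf G^{\mathbf y})\ge f_{\mathbf G^{\mathbf y}}(s)=V-\frac{\mathbf y^*\mathbf B^2\mathbf y}{\Delta}\ge V-\frac{\mathbf y^*\mathbf U^2\mathbf y}{1-\theta}.\qquad∎$$

### B.2. Proof of Lemma 3.2

Write $\mathbf y=(y_j)$ and $\mathbf A=(a_{ij})$. The centered quadratic form is the sum of the martingale differences
$$D_j=a_{jj}\bigl(|y_j|^2-\mathrm E|y_j|^2\bigr)+2\Re\Bigl(\bar y_j\sum_{i<j}a_{ji}y_i\Bigr).$$
Lemma 2.1, applied to the inner sum, gives $\|D_j\|_p\le(1+2K_p)L^2\bigl(\sum_i|a_{ji}|^2\bigr)^{1/2}$. A second application, to $\sum_jD_j$, finishes the proof. ∎

### B.3. Proof of Lemma 3.3

Lemma 2.2(iii) gives $\|\mathbf C\|\le1$. Since $\mathbf C$ is nonzero and has trace $0$, it has eigenvalues of both signs.

Consider the symmetric random walk with steps $\pm\tau$ started at $t$. The entry $(\mathbf C^j)_{tt}$ is the probability that it stays in $\{1,\dots,N\}$ for $j$ steps and ends at $t$. This is $0$ for odd $j$ and at most $\binom{2l}l4^{-l}$ for $j=2l$. Hence
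$$\operatorname{tr}(\mathbf I\pm w\mathbf C)^{-1}=\sum_{l\ge0}w^{2l}\operatorname{tr}\mathbf C^{2l}\le N\sum_{l\ge0}\binom{2l}l\Bigl(\frac{w^2}4\Bigr)^l=\frac N{\sqrt{1-w^2}}.\qquad∎$$

### B.4. Proof of Lemma 3.4

Put $g(z)=-cm(z)$ and $v(z)=1-c+zg(z)$. Equation (1.1) becomes
$$(1-g^2)v^2=1.$$
Suppose that $v$ were purely imaginary at some point of the upper half-plane. Then $g^2=1-v^{-2}>1$ there, so $g$ would be real, contrary to $\Im m>0$. Thus $\Re v$ has no zero in the upper half-plane. Since $v(iy)\to1$ as $y\to\infty$, connectedness gives $\Re v>0$ throughout.

Let $x$ be a real number outside the support of $F_c$. The functions $g$ and $v$ extend continuously to $x$ with real values, and $v(x)\ge0$. The equation then forces $|g(x)|<1$ and $v(x)=(1-g^2(x))^{-1/2}$. Hence
$$xg(x)=c-1+(1-g^2(x))^{-1/2}\ge c>0.$$
So $0<|g(x)|<1$, and taking $w=|g(x)|$ in (1.3) gives $|x|\ge d(c)$. The support therefore contains $(-d(c),d(c))$ and, being closed, also its endpoints. ∎
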